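\documentclass[reqno,12pt]{amsart}
\usepackage{amsthm,amssymb,mathtools,dsfont}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\veps}{\varepsilon}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\ind}{\mathds{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Ionization Problem for Short-Range Forces]{The Ionization Problem for Short-Range Forces: Finite Binding, Trapping Collapse and the Critical Dimension}
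\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nucleus binds only finitely many electrons. For bosons with short-range repulsion in a potential well, physicists have predicted that the analogous statement can fail, and have asked when it holds. We prove that only finitely many bosons are bound, however weak their repulsion is, if the external potential on $\R^d$, $d\ge3$, is at least $d(4-d)/(4|x|^2)$ near infinity. This covers all short-range wells in dimension $d\ge4$. The constant is optimal in every dimension: with any smaller one, there are wells which bind every number of bosons. At the borderline, in particular in dimension four, mean-field theory predicts unlimited binding. There the number of bound particles is finite because of the uncertainty principle, but it is much larger than above the borderline.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

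A basic question about an attractive center is how many mutually repelling particles it can hold. We study it for the operators
\begin{equation}\label{eq:H}
 H_N=\sum_{i=1}^N\big(-\Delta_i+V(x_i)\big)+\lambda\sum_{1\le i<j\le N}w(x_i-x_j),\qquad\lambda>0,
\end{equation}
on the bosonic spaces $L^2_{\rm sym}(\R^{dN})$. The potentials $V$ and $w\ge0$ vanish at infinity, see Assumption~\ref{ass} below. Let $E(N)=\inf\sigma(H_N)$ and $E(0)=0$. The HVZ theorem for repulsive interactions states that
\begin{equation}\label{eq:HVZ}
 \sigma_{\rm ess}(H_N)=[E(N-1),\infty),
\end{equation}
see, e.g., \cite{Lew11}. We say that $N$ particles are \emph{bound} if $E(N)<E(N-1)$, and we write $N_c\le\infty$ for the supremum of all such $N$.

For Coulomb forces, the finiteness of $N_c$ is a theorem of Ruskai \cite{Rus82} and Sigal \cite{Sig82}. Lieb \cite{Lie84} proved $N_c<2Z+1$ for a nucleus of charge $Z$, and the large $Z$ asymptotics for bosons were found in \cite{BenLie83,Sol90}. The upper bounds rely on the long range of the repulsion: a distant particle is repelled by \emph{all} the others. For short-range forces this mechanism is absent, since a dilute cloud of bosons can spread out at almost no cost in energy.

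This case was discussed in the physics literature by Kolomeisky, Straley and Kalas \cite{KSK04} and by Chen, Prokof'ev and Svistunov \cite{CPS18}. The latter observed that in dimensions two and three the solution of the Gross--Pitaevskii equation at zero chemical potential has infinite mass. From this and from Monte Carlo simulations they concluded that a shallow well binds infinitely many repulsive bosons, an effect they called \emph{trapping collapse}. They left open under which conditions the collapse gives way to finite binding, and what happens at the transition point.

In this paper we answer these two questions in terms of the dimension and the tail of the well. We determine the weakest inverse-square tail which always prevents the collapse, and we show that binding is \emph{finite at the borderline itself}, where the mean-field criterion of \cite{CPS18} gives the wrong answer. We are not aware of an earlier analogue of the Ruskai--Sigal theorem for general short-range repulsion in any dimension $d\ge3$.

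Our conditions on the potentials are collected in

\begin{assumption}\label{ass}
The dimension is $d\ge3$. The functions $V,w\in L^\infty(\R^d)$ are real-valued and tend to zero at infinity. The function $w$ is even and nonnegative, and $w(x)\ge w_0$ for $|x|\le r_0$, with some $w_0,r_0>0$.
\end{assumption}

Throughout the paper we abbreviate
\[
 c_d\coloneqq\frac{d(4-d)}4 .
\]

\begin{theorem}[Only finitely many bosons are bound]\label{thm:finite}
Let Assumption~\ref{ass} hold and suppose that
\begin{equation}\label{eq:tail}
 V(x)\ge\frac{c_d-p(\ln|x|)}{|x|^2}
\end{equation}
for all large $|x|$, where $p:[0,\infty)\to[0,\infty)$ is nonincreasing and integrable. Then for every $\lambda>0$ there are $N_0$ and $R_0$ such that, as quadratic forms,
\begin{equation}\label{eq:hardy}
 H_N\ge E(N)+\frac1{2\big(R_0^2+\max_i|x_i|^2\big)}\qquad\text{for all }N\ge N_0 .
\end{equation}
In particular, $H_N$ has no ground state for $N\ge N_0$, not even at the threshold, and $N_c<\infty$.
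\end{theorem}

\begin{remark}
Since $c_d\le0$ for $d\ge4$, in these dimensions the theorem applies whenever $V(x)\ge-C|x|^{-2-\epsilon}$ with $\epsilon>0$. In dimension three it says that a barrier $3/(4|x|^2)$ around the well prevents the collapse. There is no restriction on the depth of the well or on the strength of the repulsion.
\end{remark}

The second result shows that $c_d$ cannot be lowered. It concerns shallow wells, as does \cite{CPS18}. Given $\nu>0$, let $u>0$ be any smooth function on $\R^d$ with
\begin{equation}\label{eq:u}
 u(x)=|x|^{1-d/2-\nu}\quad\text{for }|x|\ge1 .
\end{equation}
For $\delta>0$ consider the potential
\begin{equation}\label{eq:well}
 V=\frac{\Delta u}{u}-\delta\,\ind_{\{|x|<1\}},\qquad\text{so that}\qquad V(x)=\frac{c_d+\nu^2-1}{|x|^2}\quad\text{for }|x|\ge1 .
\end{equation}

\begin{theorem}[Transition to trapping collapse]\label{thm:binding}
Let $d\ge3$ and $\nu>\max(0,2-d/2)$. Let $V$ be given by \eqref{eq:well}, and let $w$ be as in Assumption~\ref{ass} and compactly supported. There is $\delta_0>0$ such that for each $0<\delta<\delta_0$ there are $\lambda_0,c>0$ for which the following holds when $0<\lambda<\lambda_0$.
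\begin{enumerate}
\item[a)] If $\nu<1$, then $E(N)<E(N-1)$ for every $N\ge1$.
\item[b)] If $\nu=1$, then $c\lambda^{-2}\le N_c<\infty$.
\item[c)] If $\nu>1$, then $c\lambda^{-1}\le N_c\le c^{-1}\lambda^{-1}$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $d=3$ and $1/2<\nu<1$ the well \eqref{eq:well} is positive outside the unit ball, and yet it binds every number of bosons. By Theorem~\ref{thm:finite} no such well exists for $d\ge4$. For $d=4$ the wells in part b) have compact support, whereas for $d\ge5$ the compactly supported ones fall under part c). Thus dimension four is \emph{critical} for the ionization problem. Numerical work on a related impurity model also finds a condensed phase only for sub-Ohmic baths \cite{LeeBul07}, which correspond to $d<4$.
\end{remark}

\begin{remark}\label{rem:hartree}
The constant $c_d$ is known from the one-body problem. Hundertmark, Jex and Lange \cite{HJL23} showed, by comparison with $|x|^{-d/2}$ and logarithmic modifications of it, that this constant separates zero energy ground states from resonances. In particular, if $\widetilde V$ is bounded, $\sigma(-\Delta+\widetilde V)=[0,\infty)$ and $|x|^2\widetilde V(x)\le c_d+1/\ln|x|$ for large $|x|$, then zero is not an eigenvalue of $-\Delta+\widetilde V$.

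It follows that in case b) the Hartree equation $(-\Delta+V+\lambda w*y^2)y=0$ has no positive solution $y\in H^1(\R^d)$. Indeed, Agmon's comparison principle \cite{Agm85} would give $y=O(|x|^{-d/2})$, hence $w*y^2=O(|x|^{-d})$, and the result just quoted would apply to $\widetilde V=V+\lambda w*y^2$. So the mean-field criterion predicts collapse at the borderline, and the finiteness of $N_c$ there is an effect of correlations.
\end{remark}

\begin{remark}
We do not prove an upper bound of order $\lambda^{-2}$ in part b), although we expect one. Theorem~\ref{thm:binding} does not cover deep wells, nor the endpoint $d=3$, $\nu=1/2$.
\end{remark}

The paper is organized as follows. Section~\ref{sec:prep} contains bounds on the density which are uniform in $N$. Under \eqref{eq:tail} they show that each dyadic shell contains a bounded number of particles. This does not bound $N$, since there are infinitely many shells.

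Theorem~\ref{thm:finite} is proved in Section~\ref{sec:finite}. The main point is that the occupation of distant shells tends to zero in \emph{all} states of low energy. If the number of particles in a large ball has bounded variance, then the uncertainty principle forces the occupation to drop by a definite amount near the boundary of the ball. The use of the uncertainty principle against condensation at zero temperature goes back to Pitaevskii and Stringari \cite{PitStr91}. We have no such variance bound for the ground state of $H_N$. Instead we add a weak attractive potential and compare the resulting energy with a barrier, as a function of the strength and the range of this potential. At a first point of contact the variance bound holds automatically. A localization argument in the spirit of \cite{Rus82,Sig82} then completes the proof.

Theorem~\ref{thm:binding} is proved in Section~\ref{sec:binding}. If a further particle cannot be bound, a sum rule shows that the occupation drops only slowly from one shell to the next.

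\section{Definitions and preparations}\label{sec:prep}

We use the coordinates $x=e^s\omega$ with $s\in\R$ and $\omega\in\Sph$. In this section $\nu>0$, $\kappa\coloneqq2-2\nu$, $\Lambda\coloneqq1+\lambda^{-1}$, and $u$ is as in \eqref{eq:u}. Besides Assumption~\ref{ass} we suppose that
\begin{equation}\label{eq:standing}
 V(x)\ge\frac{c_d+\nu^2-1-p(s)}{|x|^2}\ \text{ for }s\ge0,\qquad0\le p\le\frac18,\qquad\int_0^\infty p\,ds\le\frac\nu8 .
\end{equation}
Constants $C$ depend only on $d$, $\nu$, $w$ and an upper bound for $\|V\|_\infty$.

Fix $N$. On the truncated Fock space $\bigoplus_{k=0}^NL^2_{\rm sym}(\R^{dk})$ let $\dG(f)$ be multiplication by $\sum_if(x_i)$, and put
\[
 \HH=\bigoplus_{k=0}^NH_k+\veps\,\dG(|x|^2),\qquad\veps\ge0,
\]
where $H_0=0$. The last term only serves to produce ground states. All estimates will be uniform in $N$ and $\veps$. We denote quadratic forms by square brackets.

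\begin{definition}
A radial function $0\le U\le1$ on $\R^d$ is \emph{admissible} if $q_U(s)\coloneqq|x|^2U(x)$ is bounded and $\int_0^\infty q_U\,ds\le\nu/4$. We set
\[
 \mathcal E(U)\coloneqq\inf\sigma\big(\HH-\dG(U)\big).
\]
A \emph{$U$-ground state} is a real normalized eigenvector of $\HH-\dG(U)$ with eigenvalue $\mathcal E(U)$ which has a definite particle number $k\le N$.
\end{definition}

If $\veps>0$, then $\HH$ has compact resolvent, so $U$-ground states exist. By \eqref{eq:HVZ} we have $\mathcal E(0)\ge E(N)$, with equality for $\veps=0$.

Let $\Psi$ be a $U$-ground state and write $\la\,\cdot\,\ra$ for expectations in $\Psi$. For every real, bounded, symmetric Lipschitz function $G$, the eigenvalue equation gives
\begin{equation}\label{eq:agmon}
 \big(\HH-\dG(U)-\mathcal E(U)\big)[G\Psi]=\la|\nabla G|^2\ra .
\end{equation}
Define
\[
 \psi(x)\coloneqq\sqrt k\,\Psi(x,\cdot)\in L^2_{\rm sym}(\R^{d(k-1)}),\qquad\rho(x)\coloneqq\|\psi(x)\|^2,
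\]
with $\psi=0$ if $k=0$. Then $\la\dG(f)\ra=\int f\rho\,dx$, and the annihilation operators act by $a(f)\Psi=\int f\psi\,dx$ for real $f\in L^2(\R^d)$.

On the $(k-1)$-particle space we have the nonnegative operators
\[
 K\coloneqq\HH-\dG(U)-\mathcal E(U),\qquad W_x\coloneqq\lambda\,\dG\big(w(x-\cdot)\big).
\]
The Hamiltonian commutes with permutations, so the eigenvalue equation may be tested with functions $Z$ in the form domain which are symmetric only in the last $k-1$ variables. It reads
\begin{equation}\label{eq:weak}
 \int\Big(\la\nabla_xZ,\nabla_x\psi\ra+\big\la Z,(V+\veps|x|^2-U+W_x)\psi\big\ra+K[Z,\psi]\Big)dx=0 .
\end{equation}
Following \cite{HofHof77,Lie84}, we take $Z=f\psi$ with a bounded Lipschitz function $f\ge0$ and use $K\ge0$. This yields
\begin{equation}\label{eq:sub}
 \int\Big(\la\nabla(f\psi),\nabla\psi\ra+f(V-U)\rho+f\la\psi,W_x\psi\ra\Big)dx\le0 .
\end{equation}

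\begin{lemma}\label{lem:core}
Every $U$-ground state satisfies $\int_{|x|<e}\rho\,dx\le C\Lambda$.
\end{lemma}

\begin{proof}
Let $\chi=e^{-|x|}$. Since $\la\nabla(\chi^2\psi),\nabla\psi\ra=\|\nabla(\chi\psi)\|^2-|\nabla\chi|^2\rho$, inequality \eqref{eq:sub} gives
\[
 \lambda\Big\la\sum_{i\ne j}\chi(x_i)^2w(x_i-x_j)\Big\ra\le C\int\chi^2\rho\,dx .
\]
Tile $\R^d$ by cubes $Q$ of diameter $r_0$, and put $\chi_Q=\min_Q\chi^2$ and $\rho_Q=\int_Q\rho$. By Jensen's inequality, the expected number of ordered pairs of particles in $Q$ is at least $\rho_Q^2-\rho_Q$. Hence $\sum\chi_Q\rho_Q^2\le C\Lambda\sum\chi_Q\rho_Q$. As $\sum\chi_Q<\infty$, the Cauchy--Schwarz inequality yields $\sum\chi_Q\rho_Q\le C\Lambda$.
\end{proof}

Next we compare $\psi$ with $u$. Write $\psi=uv$ and define, for $s\ge0$,
\[
 m(s)\coloneqq\int_{\Sph}\|v\|^2\,d\omega,\qquad D(s)\coloneqq\int_{\Sph}\big(\|\partial_sv\|^2+\|\nabla_\omega v\|^2\big)\,d\omega .
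\]
Since $u^2dx=e^{\kappa s}ds\,d\omega$, the expected number of particles per unit of $s$ is $e^{\kappa s}m(s)$.

\begin{lemma}\label{lem:radial}
Let $q=p+q_U$. The function $m$ is locally absolutely continuous, and
\begin{equation}\label{eq:ode}
 m'(s)\le2\int_s^\infty e^{-2\nu(t-s)}\big(q(t)m(t)-D(t)\big)\,dt
\end{equation}
for almost all $s>0$. If $\nu\le1$ or $q=0$, then
\begin{equation}\label{eq:monotone}
 m(t)\le2m(s)\ \text{ for }t\ge s\ge0,\qquad\sup_{s\ge1}m(s)\le C\int_{|x|<e}\rho\,dx\le C\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
Since $\psi\in H^1$ and $\nabla u/u$ is bounded, $m$ is locally absolutely continuous, $|m'|\le m+D$, and $e^{-2\nu s}(m+D)$ is integrable on $(0,\infty)$. Take $f=F(s)\ge0$ in \eqref{eq:sub}, with $F$ compactly supported in $(0,\infty)$. Using $\Delta u=(c_d+\nu^2-1)|x|^{-2}u$ and \eqref{eq:standing}, an integration by parts gives
\[
 0\ge\int u^2\Big(\la\nabla(Fv),\nabla v\ra-\frac{Fq}{|x|^2}\|v\|^2\Big)dx
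 =\int_0^\infty e^{-2\nu t}\Big(\tfrac12F'm'+F(D-qm)\Big)dt .
\]
Letting $F$ tend to $\ind_{(s,\infty)}$ proves \eqref{eq:ode}.

If $q=0$, then $m$ is nonincreasing. If $\nu\le1$, then $m\le e^{\kappa s}m$ is integrable. So $m'$ is bounded from above by \eqref{eq:ode}, and therefore $m$ is bounded. Integrating \eqref{eq:ode} gives
\[
 m(t)\le m(s)+\frac1\nu\int_s^\infty qm\,dt'\le m(s)+\frac12\sup_{[s,\infty)}m
\]
for $t\ge s$. This proves the first bound in \eqref{eq:monotone}. The second follows by averaging over $s\in(0,1)$ and using Lemma~\ref{lem:core}.
\end{proof}

We also need higher moments. Fix $\zeta\in C_0^\infty(-2,4)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,3]$. Put $\zeta_\ell(x)=\zeta(s-\ell)$ and $\cN_\ell=\dG(\zeta_\ell^2)$.

\begin{lemma}\label{lem:moments}
Let $\nu\le1$ and $\ell\ge3$, and suppose that $2U$ is admissible. Then every $U$-ground state satisfies
\[
 \la\cN_\ell\ra\le C\Lambda e^{\kappa\ell},\qquad
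 \la\cN_\ell^{j+1}\ra\le C\Lambda e^{\kappa\ell}\la\cN_\ell^j\ra+C\la\cN_\ell^{j-1}\ra\quad\text{for }j=1,2 .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:monotone} and holds for every admissible $U$. For a small constant $\sigma>0$ the function $U'=U+\sigma e^{-2\ell}\zeta_\ell^2$ is admissible. Let $\veps>0$. Using a $U'$-ground state as a trial state for $\HH-\dG(U)$, we get $\mathcal E(U)\le\mathcal E(U')+C\sigma\Lambda e^{(\kappa-2)\ell}$. Together with $\HH-\dG(U')\ge\mathcal E(U')$ this shows
\[
 \cN_\ell\le C\Lambda e^{\kappa\ell}+\sigma^{-1}e^{2\ell}\big(\HH-\dG(U)-\mathcal E(U)\big).
\]
The inequality extends to $\veps=0$, since $\mathcal E(U)$ is nondecreasing in $\veps$ and $C_0^\infty$ is a form core. Evaluate it on $\cN_\ell^{j/2}\Psi$, and use \eqref{eq:agmon} and $|\nabla\cN_\ell^{1/2}|^2\le Ce^{-2\ell}$.
\end{proof}

\section{Proof of the finiteness result}\label{sec:finite}

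In this section $\nu=1$. Thus $\kappa=0$, and $m(s)$ is the number of particles per unit of $s$. A dilation by a large factor $R_0$ preserves Assumption~\ref{ass} and replaces $p$ by $p(\cdot+\ln R_0)$. So we may assume \eqref{eq:standing}, and we have to prove \eqref{eq:hardy} with $R_0=1$. Constants may now depend on $V$, $w$ and $\lambda$, but never on $N$ or $\veps$. We take $\veps>0$.

Let $\varphi(t)=(1+e^{2t})^{-2}$ and
\[
 \varphi_\ell(x)=\varphi(s-\ell)=\big(1+e^{-2\ell}|x|^2\big)^{-2},\qquad\Phi_\ell=\dG(\varphi_\ell),\qquad\Phi_\ell'=\dG(\partial_\ell\varphi_\ell).
\]
The operator $\Phi_\ell$ counts the particles in a ball of radius $e^\ell$, and $\Phi_\ell'$ counts those near its boundary. For $0\le\tau\le1/4$ and $\ell\ge1$ put
\[
 U_{\tau,\ell}\coloneqq\tau e^{-2\ell}\varphi_\ell .
\]
Since $\int_\R e^{2t}\varphi(t)\,dt=1/2$, the function $2U_{\tau,\ell}$ is admissible. By Lemmas~\ref{lem:core} and~\ref{lem:radial}, there are $C_1,C_2>0$ such that every $U_{\tau,\ell}$-ground state satisfies
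\begin{equation}\label{eq:apriori}
 \la\Phi_\ell\ra\le C_1\ell,\qquad e^{2\ell}\la|\nabla\Phi_\ell|^2\ra\le4\la\Phi_\ell'\ra\le C_2 .
\end{equation}
Below, $o(1)$ denotes quantities which tend to zero as $\ell\to\infty$, uniformly in $N$, $\veps$, $\tau$ and the ground state. We write $\Var\Phi_\ell=\la\Phi_\ell^2\ra-\la\Phi_\ell\ra^2$.

\begin{lemma}[Small fluctuations deplete the outer shells]\label{lem:loss}
\leavevmode
\begin{enumerate}
\item[a)] There is $C_0$ such that every $U_{\tau,\ell}$-ground state satisfies
\[
 \la\Phi_\ell'\ra\le\ell^{-1}\la\Phi_\ell\ra+C_0\tau+o(1).
\]
\item[b)] For all $\eta,B>0$ there are $b>0$, $\tau_0\in(0,1/4]$ and $\ell_0$ with the following property. If $\tau\le\tau_0$, $\ell\ge\ell_0$, and a $U_{\tau,\ell}$-ground state satisfies $\la\Phi_\ell\ra\ge\eta\ell$ and $\Var\Phi_\ell\le B$, then
\[
 \la\Phi_\ell'\ra\le\ell^{-1}\la\Phi_\ell\ra-b .
\]
\end{enumerate}
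\end{lemma}

\begin{proof}
Define $\widehat m(s)=m(s)+\int_s^\infty(1-e^{-2(t-s)})q(t)m(t)\,dt$. For $s\ge1$, Lemma~\ref{lem:radial} shows that $\widehat m\le C$ and
\begin{equation}\label{eq:mhat}
 \widehat m'(s)\le-2\int_s^\infty e^{-2(t-s)}D(t)\,dt,\qquad0\le\widehat m(s)-m(s)\le C_0\Big(\tau+\int_s^\infty p\,dt\Big).
\end{equation}
In particular $\widehat m$ is nonincreasing. With $\ell_-=\ell-\sqrt\ell$ we obtain
\begin{equation}\label{eq:mean}
 \ell^{-1}\la\Phi_\ell\ra\ge\frac{\varphi(-\sqrt\ell)}{\ell}\int_1^{\ell_-}m\,ds\ge\widehat m(\ell_-)-C_0\tau-o(1).
\end{equation}
The region $s\le\ell_-$ contributes at most $C\ell e^{-2\sqrt\ell}$ to $\la\Phi_\ell'\ra$, since $|\varphi'(t)|\le4e^{2t}$. Hence, for any $A>0$,
\begin{equation}\label{eq:edge}
 \la\Phi_\ell'\ra\le\int_{\ell_-}^\infty|\varphi'(s-\ell)|\,\widehat m(s)\,ds+o(1)\le\widehat m(\ell_-)-\varphi(A)L+o(1),
\end{equation}
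where $L\coloneqq\widehat m(\ell_-)-\widehat m(\ell+A)\ge0$. This proves a).

We turn to b). If $\widehat m(\ell_-)\le\eta/2$, then \eqref{eq:edge} gives the claim with $b=\eta/4$. So let $\widehat m(\ell_-)>\eta/2$, and fix
\[
 A=\max\big(2,(32B+2)/\eta\big).
\]
By \eqref{eq:mean} and \eqref{eq:edge}, it suffices to bound $L$ from below by a positive constant for all small $\tau$ and large $\ell$.

Let $\Omega=\{|s-\ell|<A\}$ and $\cN_\Omega=\dG(\ind_\Omega)$. Lemma~\ref{lem:moments} gives $\la\cN_\Omega^3\ra\le C_A$. The functions
\[
 g=(2A)^{-1/2}u\,\ind_\Omega,\qquad f=\sgn(\ell-s)\,g
\]
are orthonormal. Put
\[
 \xi=a(g)\Psi,\qquad\cR=\int_\Omega\|\psi(x)-g(x)\xi\|^2\,dx,
\]
so that $\|\xi\|^2+\cR=\la\cN_\Omega\ra\le C_A$. On $\Omega$ we have $\psi-g\xi=u(v-\bar v)$, where $\bar v$ is the mean of $v$ over the cylinder $(\ell-A,\ell+A)\times\Sph$. The Poincar\'e inequality on this cylinder and the first bound in \eqref{eq:mhat} give
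\begin{equation}\label{eq:poincare}
 \cR\le C_A\int_{\ell-A}^{\ell+A}D\,ds\le C_AL
\end{equation}
as soon as $\sqrt\ell\ge A+1$.

We apply the uncertainty principle to $\Phi_\ell$ and the skew-adjoint operator
\[
 T=a^*(f)a(g)-a^*(g)a(f).
\]
The canonical commutation relations give
\[
 \big\la(\Phi_\ell-\la\Phi_\ell\ra)\Psi,T\Psi\big\ra=\tfrac12\big\la[\Phi_\ell,T]\big\ra
 =\la a(\varphi_\ell f)\Psi,\xi\ra-\la a(f)\Psi,a(\varphi_\ell g)\Psi\ra .
\]
Here $\|a(\varphi_\ell f)\Psi-\la\varphi_\ell f,g\ra\xi\|^2\le\cR$, $\|a(f)\Psi\|^2\le\cR$ and $\|a(\varphi_\ell g)\Psi\|\le C_A$. Since $\varphi(-t)-\varphi(t)=\tanh t$ and $A\ge2$, we also have
\[
 \la\varphi_\ell f,g\ra=\frac{\ln\cosh A}{2A}\ge\frac14 .
\]
Therefore
\begin{equation}\label{eq:uncertainty}
 \tfrac14\|\xi\|^2-C_A\sqrt\cR\le\sqrt B\,\|T\Psi\|\le4B+\tfrac1{16}\|T\Psi\|^2 .
\end{equation}
The operators $n_f=a^*(f)a(f)$, $n_g=a^*(g)a(g)$ and $\cN_\Omega$ commute, and $n_f,n_g\le\cN_\Omega$. Thus $\la n_fn_g\ra\le\la n_f\ra^{1/2}\la\cN_\Omega^3\ra^{1/2}\le C_A\sqrt\cR$, and
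\[
 \|T\Psi\|^2\le2\la n_g(n_f+1)\ra+2\la n_f(n_g+1)\ra\le2\|\xi\|^2+C_A\sqrt\cR .
\]
Inserting this into \eqref{eq:uncertainty} gives $\|\xi\|^2\le32B+C_A\sqrt\cR$. By \eqref{eq:poincare},
\[
 \la\cN_\Omega\ra\le32B+C_A\sqrt L .
\]
On the other hand, \eqref{eq:mhat} shows that
\[
 \la\cN_\Omega\ra\ge2A\big(\eta/2-L-C_0\tau-o(1)\big).
\]
As $A\eta\ge32B+2$, we conclude that $2AL+C_A\sqrt L\ge1$ for small $\tau$ and large $\ell$. This is the required lower bound on $L$.
\end{proof}

The next result is the central step. It improves the first bound in \eqref{eq:apriori} from $O(\ell)$ to $o(\ell)$, with no hypothesis on the variance.

\begin{proposition}\label{prop:barrier}
For every $\eta>0$ there are $C_\eta$ and $\ell_1$, independent of $N$ and $\veps$, such that
\[
 \Phi_\ell\le2\eta\ell+C_\eta e^{2\ell}\big(\HH-\mathcal E(0)\big)\qquad\text{for all }\ell\ge\ell_1 .
\]
\end{proposition}

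\begin{proof}
Define
\begin{equation}\label{eq:P}
 P(\tau,\ell)\coloneqq\sup\sigma\Big(\tau\Phi_\ell-e^{2\ell}\big(\HH-\mathcal E(0)\big)\Big)=e^{2\ell}\big(\mathcal E(0)-\mathcal E(U_{\tau,\ell})\big).
\end{equation}
This function is continuous, convex in $\tau$, and vanishes at $\tau=0$. The supremum is attained at the $U_{\tau,\ell}$-ground states, so $P\le\tau\min(N,C_1\ell)$ by \eqref{eq:apriori}.

\smallskip
\emph{Step 1: the barrier.} Let $\gamma(t)=(t-\frac12)_+^3/(1-t)$ for $0\le t<1$. This function is convex and $C^2$, tends to infinity as $t\to1$, and satisfies $\gamma(t)/t\le\gamma'(t)/4$. Define $t_1\in(\frac12,1)$ and $B>0$ by
\[
 \gamma'(t_1)=C_0+3,\qquad B^2=\frac{C_2}2\max_{[0,t_1]}\gamma'' .
\]
Take $b,\tau_0,\ell_0$ from Lemma~\ref{lem:loss}\,b). Decrease $\tau_0$ so that $\tau_0<b$. Then increase $\ell_0\ge2$ so that the term $o(1)$ in Lemma~\ref{lem:loss}\,a) is at most $\tau_0$ for $\ell\ge\ell_0$. Put
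\[
 z(\ell)=\eta+C_1(\ell_0/\ell)^{\tau_0/C_1},\qquad\Theta(\tau,\ell)=\tau\ell z(\ell)+\tau_0^2\gamma(\tau/\tau_0),
\]
and note that $\ell z'(\ell)\ge-\tau_0$ for $\ell\ge\ell_0$. We claim that
\begin{equation}\label{eq:claim}
 P<\Theta\quad\text{on }(0,\tau_0)\times[\ell_0,\infty).
\end{equation}
Taking $\tau=\tau_0/2$, and $\ell$ so large that $z(\ell)\le2\eta$, then proves the proposition.

\smallskip
\emph{Step 2: a first point of contact.} Suppose that \eqref{eq:claim} fails. On $(0,\tau_0/2]$ the quotient $P/\tau$ is nondecreasing in $\tau$ and $\Theta/\tau$ is constant. So if the inequality fails for some $\ell$, it fails for the same $\ell$ and some $\tau\ge\tau_0/2$. Since $P\le\tau_0N$, it holds for $\tau$ close to $\tau_0$, uniformly in $\ell$. It also holds for $\ell=\ell_0$.

Hence there are $\ell>\ell_0$ and $\tau=t\tau_0$, $\frac12\le t<1$, such that $P\le\Theta$ on $(0,\tau_0)\times[\ell_0,\ell]$, with equality at $(\tau,\ell)$. Let $\Psi$ be a $U_{\tau,\ell}$-ground state. By \eqref{eq:P},
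\[
 \tilde\tau\la\Phi_{\tilde\ell}\ra-e^{2\tilde\ell}\la\HH-\mathcal E(0)\ra\le\Theta(\tilde\tau,\tilde\ell)\qquad\text{for }0<\tilde\tau<\tau_0,\ \ \ell_0\le\tilde\ell\le\ell,
\]
with equality at $(\tau,\ell)$. Put $Y=e^{2\ell}\la\HH-\mathcal E(0)\ra$. Differentiating in $\tilde\tau$ gives
\[
 \la\Phi_\ell\ra=\partial_\tau\Theta=\ell z+\tau_0\gamma'(t)\ge\eta\ell,\qquad
 Y=\tau\partial_\tau\Theta-\Theta=\tau\tau_0\Big(\gamma'(t)-\frac{\gamma(t)}t\Big)\ge\frac34\tau\tau_0\gamma'(t).
\]
Differentiating in $\tilde\ell$ from the left gives $\tau\la\Phi_\ell'\ra-2Y\ge\tau(z+\ell z')$. Since $\ell\ge2$, these relations imply
\begin{equation}\label{eq:contact}
 \la\Phi_\ell'\ra-\ell^{-1}\la\Phi_\ell\ra\ge\ell z'+\Big(\frac32-\frac1\ell\Big)\tau_0\gamma'(t)\ge\tau_0\big(\gamma'(t)-1\big).
\end{equation}
By Lemma~\ref{lem:loss}\,a), the left side is at most $(C_0+1)\tau_0$. Therefore $t<t_1$.

\smallskip
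\emph{Step 3: the variance at the point of contact.} Let $\beta=\Var\Phi_\ell/C_2$. For small $\sigma$, use the normalization of $e^{\sigma\beta\Phi_\ell}\Psi$ as a trial state for $P(\tau+\sigma,\ell)$. The expectation of $\Phi_\ell$ in this state is $\la\Phi_\ell\ra+2\sigma\beta\Var\Phi_\ell+O(\sigma^2)$. By \eqref{eq:agmon} and \eqref{eq:apriori},
\[
 \Theta(\tau+\sigma,\ell)\ge P(\tau+\sigma,\ell)\ge\Theta(\tau,\ell)+\sigma\la\Phi_\ell\ra+\sigma^2\big(2\beta\Var\Phi_\ell-\beta^2C_2\big)+O(\sigma^3).
\]
Letting $\sigma\to0$ with everything else fixed, we find
\[
 \frac{(\Var\Phi_\ell)^2}{C_2}\le\frac12\partial_\tau^2\Theta=\frac12\gamma''(t).
\]
Thus $\Var\Phi_\ell\le B$. By Lemma~\ref{lem:loss}\,b), the left side of \eqref{eq:contact} is at most $-b<-\tau_0$. This contradicts \eqref{eq:contact} and proves \eqref{eq:claim}.
\end{proof}

As a consequence, it costs very little energy to cut the system along a large sphere. Let $\alpha=\pi^2/400$ and
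\[
 U_\ell(x)\coloneqq\alpha|x|^{-2}\,\ind_{\{\ell\le s\le\ell+10\}} .
\]
Since $10\alpha<1/4$, this function is admissible for $\ell\ge0$.

\begin{lemma}\label{lem:cut}
For every $\eta'>0$ there is $\ell_*\ge1$, independent of $N$, such that
\[
 H_k-\dG(U_\ell)\ge E(N)-\eta'e^{-2\ell}\qquad\text{for all }0\le k\le N\text{ and }\ell\ge\ell_* .
\]
\end{lemma}

\begin{proof}
Take a $U_\ell$-ground state and let $m_+=\sup_{s\ge\ell}m(s)\le C$. Then $\la\dG(U_\ell)\ra\le e^{-2\ell}m_+$. Since $\mathcal E(U_\ell)\le\mathcal E(0)\le\la\HH\ra$, it follows that
\[
 \la\HH-\mathcal E(0)\ra\le e^{-2\ell}m_+,\qquad\mathcal E(U_\ell)\ge\mathcal E(0)-e^{-2\ell}m_+ .
\]
For $0\le s\le\ell$ we have $m(s)\ge m_+/2$ by \eqref{eq:monotone}, and $\varphi_\ell\ge1/4$. Proposition~\ref{prop:barrier} with $\eta=\eta'/32$ therefore gives
\[
 \tfrac18\ell m_+\le\la\Phi_\ell\ra\le\tfrac1{16}\eta'\ell+CC_\eta .
\]
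So $m_+\le\eta'$ for large $\ell$, and $\HH-\dG(U_\ell)\ge E(N)-\eta'e^{-2\ell}$. It remains to let $\veps\to0$ on the form core $C_0^\infty$.
\end{proof}

We can now complete the

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Take $\ell_*$ from Lemma~\ref{lem:cut} with $\eta'=e^{-60}/4$, and let $l_j=\ell_*+10j$. Let $\theta(t)=\cos(\pi t/20)$ for $|t|\le10$ and $\theta(t)=0$ otherwise. With $M=\max_i|x_i|$ define
\[
 J_{-1}=\theta\big((\ln M-\ell_*-10)_+\big),\qquad J_j=\theta(\ln M-l_j-20)\quad\text{for }j\ge0 .
\]
These are symmetric Lipschitz functions with $\sum_jJ_j^2=1$ and
\[
 S\coloneqq\sum_j|\nabla J_j|^2=\alpha M^{-2}\,\ind_{\{\ln M>\ell_*+10\}} .
\]
By the IMS formula \cite{CFKS87}, $H_N[F]=\sum_j(H_N-S)[J_jF]$ for symmetric $F\in H^1(\R^{dN})$.

Let $j\ge0$. Put $\chi(x)=\theta((s-l_j)_+)$ and $\bar\chi=(1-\chi^2)^{1/2}$, so that $|\nabla\chi|^2+|\nabla\bar\chi|^2=U_{l_j}$. For $I\subset\{1,\dots,N\}$ let
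\[
 F_I=J_jF\prod_{i\in I}\bar\chi(x_i)\prod_{i\notin I}\chi(x_i).
\]
A second application of the IMS formula gives
\[
 (H_N-S)[J_jF]=\sum_I\big(H_N-\dG(U_{l_j})-S\big)[F_I].
\]
We drop all interactions which involve a particle in $I$. The function $F_I$ is symmetric in the remaining variables, so Lemma~\ref{lem:cut} applies to them. For the particles in $I$ we use \eqref{eq:standing} and Hardy's inequality, noting that $(d-2)^2/4+c_d=1$. This yields
\[
 \big(H_N-\dG(U_{l_j})-S\big)[F_I]\ge\int\Big(E(N)-\eta'e^{-2l_j}+\sum_{i\in I}\frac{7/8-\alpha}{|x_i|^2}-\frac\alpha{M^2}\Big)|F_I|^2 .
\]
Where $F_I\ne0$ we have $l_j+10\le\ln M\le l_j+30$. Hence the outermost particle belongs to $I$, and $\eta'e^{-2l_j}\le1/(4M^2)$. Since $7/8-2\alpha-1/4>1/2$, summing over $I$ gives
\[
 (H_N-S)[J_jF]\ge\int\Big(E(N)+\frac1{2M^2}\Big)|J_jF|^2 .
\]

On the support of $J_{-1}$ all particles lie in the ball of radius $e^{\ell_*+20}$. Cover it by $n_*$ disjoint cubes of diameter $r_0$, where $n_*$ does not depend on $N$. The potential energy is then at least
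\[
 \frac{\lambda w_0}2\Big(\frac{N^2}{n_*}-N\Big)-N\|V\|_\infty ,
\]
which exceeds $2$ for $N\ge N_0$. As $S\le1$ and $E(N)\le0$, we get
\[
 (H_N-S)[J_{-1}F]\ge\big(E(N)+1\big)\|J_{-1}F\|^2 .
\]
Summing over $j$ proves \eqref{eq:hardy}. In particular $E(N)$ is not an eigenvalue of $H_N$ for $N\ge N_0$, and \eqref{eq:HVZ} gives $E(N)=E(N-1)$.
\end{proof}

\section{Proof of the binding result}\label{sec:binding}

Now $V$ is given by \eqref{eq:well}, $w$ has compact support, and $0<\delta,\lambda\le1$. We use Section~\ref{sec:prep} with $p=0$, $U=0$ and $\veps=0$. Constants are independent of $N$, $\lambda$ and $\delta$ unless a subscript says otherwise.

Let $h=-\Delta+V$. Choose $\chi\in C_0^\infty(\R^d)$ equal to one on the unit ball, and set $f_0=u\chi(\cdot/R)$. For large $R$, depending on $\delta$,
\begin{equation}\label{eq:negative}
 h[f_0]=\int u^2|\nabla\chi(\cdot/R)|^2\,dx-\delta\int_{|x|<1}u^2\,dx<0,
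\end{equation}
because the first term is $O(R^{-2\nu})$. Thus $E(1)<E(0)$.

Suppose that binding fails at some point, and let $N\ge1$ be the \emph{smallest} integer with
\begin{equation}\label{eq:fail}
 E(N+1)=E(N).
\end{equation}
Then $E(N)<E(N-1)$, so $H_N$ has a real ground state $\Psi$ by \eqref{eq:HVZ}. It is a $0$-ground state. We put $\mu\coloneqq\int_{|x|<e}\rho\,dx$.

\begin{lemma}\label{lem:sumrule}
For all real $f\in C_0^\infty(\R^d)$,
\begin{equation}\label{eq:sumrule}
 0\le K[a(f)\Psi]\le h[f]+2\lambda\int f^2\,(w*\rho)\,dx .
\end{equation}
Moreover, $c_\delta\lambda^{-1}\le\mu\le C\lambda^{-1}$ with some $c_\delta>0$.
\end{lemma}

\begin{proof}
We use the standard double commutator sum rule. With $H=\bigoplus_kH_k$, the expectation of $[a(f),[H,a^*(f)]]$ in the eigenvector $\Psi$ gives
\[
\begin{split}
 &\big(H_{N+1}-E(N)\big)[a^*(f)\Psi]+K[a(f)\Psi]\\
 &\qquad=h[f]+\lambda\iint w(x-y)\Big(f(x)^2\rho(y)+f(x)f(y)\la\psi(x),\psi(y)\ra\Big)dx\,dy .
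\end{split}
\]
The first term on the left is nonnegative by \eqref{eq:fail}. By the Cauchy--Schwarz inequality, the exchange term on the right is at most the direct term. This proves \eqref{eq:sumrule}.

By \eqref{eq:monotone} we have $\int f_0^2(w*\rho)\le C_\delta\mu$. So \eqref{eq:negative} and \eqref{eq:sumrule} imply $\lambda\mu\ge c_\delta$. The upper bound on $\mu$ is Lemma~\ref{lem:core}.
\end{proof}

Next we isolate the part of $\psi$ which behaves like $u$ in a given shell. Let $v_0(s)$ be the mean of $v=\psi/u$ over the sphere $|x|=e^s$. Fix $\phi\in C_0^\infty(0,1)$ with $\int\phi=1$, and define for integers $j\ge0$
\[
 \xi_j\coloneqq\int\phi(s-j)\Big(v_0(s)-\frac{v_0'(s)}{2\nu}\Big)ds=\int\Big(\phi+\frac{\phi'}{2\nu}\Big)(s-j)\,v_0(s)\,ds .
\]
Thus $\xi_j=a(g_j)\Psi$ with
\[
 g_j(x)=\frac{(\phi+\phi'/(2\nu))(s-j)}{|\Sph|\,|x|^d\,u(x)},\qquad\|g_j\|^2\le Ce^{-\kappa j}.
\]
In particular, for $\nu\le1$,
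\begin{equation}\label{eq:count}
 \|\xi_j\|^2\le C\int_{j<s<j+1}\rho\,dx .
\end{equation}
Let $\vartheta\coloneqq\nu-2+d/2=(d-2-\kappa)/2$. This number is positive by the hypothesis of Theorem~\ref{thm:binding}.

\begin{lemma}\label{lem:step}
Let $\nu\le1$ and $\mu\ge1$. There is $j_0$, depending only on $w$, such that
\[
 \|\xi_j\|^2-\|\xi_{j+1}\|^2\le Ce^{-\kappa j}+C\mu e^{-\vartheta j}\qquad\text{for all }j\ge j_0 .
\]
\end{lemma}

\begin{proof}
Let $\beta_j(s)=\int_{-\infty}^s\big(\phi(t-j)-\phi(t-j-1)\big)dt$, which is supported in $(j,j+2)$, and put
\[
 f_j(x)=\frac{e^{2\nu s}\beta_j(s)\,u(x)}{2\nu|\Sph|}.
\]
We take $Z(x)=f_j(x)\xi_j$ in \eqref{eq:weak}. The integration by parts from the proof of Lemma~\ref{lem:radial} gives
\[
 \int\big(\la\nabla Z,\nabla\psi\ra+V\la Z,\psi\ra\big)dx=\int\Big(\beta_j+\frac{\beta_j'}{2\nu}\Big)\la\xi_j,v_0'\ra\,ds=-\la\xi_j,\xi_j-\xi_{j+1}\ra .
\]
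Hence
\begin{equation}\label{eq:step}
\begin{split}
 \tfrac12\big(\|\xi_j\|^2-\|\xi_{j+1}\|^2\big)&\le\la\xi_j,\xi_j-\xi_{j+1}\ra\\
 &=K[\xi_j,a(f_j)\Psi]+\int f_j\la\xi_j,W_x\psi\ra\,dx .
\end{split}
\end{equation}

Write $R=e^j$. Both $g_j$ and $R^{-2}f_j$ have the form $R^{-(\kappa+d)/2}G(x/R)$ with a fixed $G\in C_0^\infty(\{1<|x|<e^2\})$. Choose $j_0\ge3$ so large that $\zeta_j=1$ on $\{j\le s\le j+2\}+\supp w$ for $j\ge j_0$. From \eqref{eq:monotone} and Lemma~\ref{lem:moments} we get
\[
 \la\cN_j\ra\le C\mu R^\kappa,\qquad\la\cN_j^2\ra\le C\lambda^{-1}\mu R^{2\kappa}.
\]
Since $\lambda\mu\le C$ and $\kappa<d-2$, the sum rule \eqref{eq:sumrule} shows that
\[
 K[\xi_j]+R^{-4}K[a(f_j)\Psi]\le CR^{-\kappa}\big(R^{-2}+\lambda R^{-d}\la\cN_j\ra\big)\le CR^{-\kappa-2}.
\]
By the Cauchy--Schwarz inequality for $K\ge0$, the first term in the last line of \eqref{eq:step} is at most $CR^{-\kappa}$.

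For the second term, note that $\la\xi_j,\cN_j\xi_j\ra\le\|g_j\|^2\la\cN_j^2\ra$. Therefore
\[
 \int f_j^2\la\xi_j,W_x\xi_j\ra\,dx\le\lambda\|w\|_1\|f_j\|_\infty^2\|g_j\|^2\la\cN_j^2\ra\le C\mu R^{4-d}.
\]
Moreover, \eqref{eq:sub} with $f=\zeta_j^2$ and \eqref{eq:monotone} give
\[
 \int\zeta_j^2\la\psi,W_x\psi\ra\,dx\le\int\big(|\nabla\zeta_j|^2+|V|\zeta_j^2\big)\rho\,dx\le C\mu R^{\kappa-2}.
\]
By the Cauchy--Schwarz inequality for $W_x\ge0$, the second term is at most $C\mu R^{(2-d+\kappa)/2}=C\mu R^{-\vartheta}$.
\end{proof}

The well is assumed to be shallow only for the sake of the next lemma.

\begin{lemma}\label{lem:start}
There is $c_1>0$ with the following property. For every integer $J\ge1$ there is $\delta_J>0$ such that $\|\xi_J\|^2\ge2c_1\mu$ whenever $\delta<\delta_J$.
\end{lemma}

\begin{proof}
Taking $f=1$ in \eqref{eq:sub} and using \eqref{eq:well} gives $\int_{\R^d}u^2\|\nabla v\|^2dx\le\delta\mu$. Let $\bar v$ be the mean of $v$ over the ball $|x|<e^{J+1}$. By the Poincar\'e inequality,
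\[
 \int_{|x|<e^{J+1}}\|v-\bar v\|^2\,dx\le C_J\delta\mu .
\]
Hence $\mu\le C\|\bar v\|^2+C_J\delta\mu$, where $C$ does not depend on $J$. Since $\phi+\phi'/(2\nu)$ has integral one, we also get $\|\xi_J-\bar v\|^2\le C_J\delta\mu$. The two bounds prove the claim.
\end{proof}

These lemmas lead to the

\begin{proof}[Proof of Theorem~\ref{thm:binding}]
First let $\nu>1$, so that $\kappa<0$. If $n$ particles are bound, we apply Lemmas~\ref{lem:core} and~\ref{lem:radial} to the ground state of $H_n$ and find
\[
 n=\int_{|x|<e}\rho\,dx+\int_1^\infty e^{\kappa s}m(s)\,ds\le C\lambda^{-1}.
\]
So $N_c\le C\lambda^{-1}$, and the integer $N$ in \eqref{eq:fail} exists. Lemma~\ref{lem:sumrule} gives $N_c\ge N\ge\mu\ge c_\delta\lambda^{-1}$. This proves c).

Now let $\nu\le1$. With $C$ from Lemma~\ref{lem:step} and $c_1$ from Lemma~\ref{lem:start}, choose $J\ge j_0$ such that $C\sum_{j\ge J}e^{-\vartheta j}\le c_1$. Put $\delta_0=\min(1,\delta_J)$ and fix $\delta<\delta_0$. Suppose that the integer $N$ in \eqref{eq:fail} exists. For small $\lambda$ we have $\mu\ge c_\delta\lambda^{-1}\ge1$, and the two lemmas give
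\begin{equation}\label{eq:final}
 \|\xi_j\|^2\ge c_1\mu-C\sum_{i=J}^{j-1}e^{-\kappa i}\qquad\text{for all }j\ge J .
\end{equation}

If $\nu<1$, the sum is bounded in $j$. For small $\lambda$ we obtain $\|\xi_j\|^2\ge c_1\mu/2$ for all $j\ge J$. By \eqref{eq:count} this contradicts $\int\rho\,dx=N<\infty$. Hence \eqref{eq:fail} never occurs, which proves a).

If $\nu=1$, then $N_c<\infty$ by Theorem~\ref{thm:finite}, so $N$ does exist. By \eqref{eq:final}, $\|\xi_j\|^2\ge c_1\mu/2$ for $0\le j-J\le c_1\mu/(2C)$. Summing \eqref{eq:count} over these $j$ bounds $N$ from below by a positive multiple of $\mu^2$. Since $N_c\ge N$ and $\mu\ge c_\delta\lambda^{-1}$, this proves b).
\end{proof}

\end{document}
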